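\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title{Warped Cones and Morita Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to coarse equivalence, Roe's warped cones over free isometric actions of finitely generated groups on closed manifolds. For minimal actions, two cones are coarsely equivalent exactly when the actions are Morita equivalent. In particular, the cones over two irrational rotations are coarsely equivalent if and only if the angles lie in one ${\rm GL}_2(\Z)$-orbit, which answers a question of Kim for the cone as Roe defined it. We then remove finite presentation and Property FSL from the rigidity theorem of Fisher, Nguyen and van Limbeek for level sets. This classifies all expanders arising as level sets of such actions. Finally, we show that these rigidity statements fail for free minimal real analytic actions which are not isometric.
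\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a group acts with dense orbits, the topology of the orbit space retains no information, and one looks for a better object to stand in its place. Operator algebras supply one such object, the crossed product. The model case is the rotation of $\R/\Z$ by an irrational $\alpha$. By a theorem of Rieffel \cite{Rie}, the rotation algebras $A_\alpha$ and $A_\beta$ are Morita equivalent precisely when $\alpha$ and $\beta$ belong to the same orbit of ${\rm GL}_2(\Z)$, that is, when their continued fractions have a common tail.

Coarse geometry supplies another. To an action of a finitely generated group $\Gamma$ on a closed manifold $M$, Roe \cite{Roe} attached the {\it warped cone} $\cO_\Gamma M$: the Riemannian cone over $M$, with a shortcut of length one from each point to its image under each generator. Its cross-sections $M_t$ are the {\it level sets}. The construction has become a source of expanders and superexpanders \cite{V1}, \cite{dLV}, and of counterexamples to the coarse Baum--Connes conjecture \cite{KSV}. The basic problem is to decide how much of the action it remembers.

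In 2006, Kim \cite{Kim} proved that rotations in the same ${\rm GL}_2(\Z)$-orbit have quasi-isometric warped cones, and asked whether this relation gives the classification (see \cite[Appendix]{Sa}). If the cone is replaced by the disjoint family of its level sets, Kielak and Sawicki \cite[Appendix]{Sa} showed that the answer is no. Their examples do not give quasi-isometries of the cones themselves \cite[\S 1.5]{FNL}.

The strongest general results known to us are those of Fisher, Nguyen and van Limbeek \cite[Theorems 1.4, 1.5]{FNL}. They consider free minimal isometric actions of finitely presented groups which are not commensurable to a group with a nontrivial free abelian factor, and prove:
\begin{itemize}
\item If the cones are quasi-isometric, the actions are conjugate up to finite covers.
\item The same holds if only two sequences of level sets are quasi-isometric, provided one group has {\it Property FSL}: only finitely many of its outer automorphisms obey a given Lipschitz bound for stable word length.
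\end{itemize}
The hypothesis on abelian factors excludes rotations. The authors leave open whether Property FSL is needed, and whether versions of these theorems hold for non-isometric actions \cite[\S 1.5]{FNL}.

This paper settles these questions in the following form.
\begin{enumerate}
\item[A.] We classify the warped cones of {\it all} free isometric actions of finitely generated groups on closed connected manifolds. For minimal actions the complete invariant is the Morita equivalence class. Thus Kim's question has a positive answer for Roe's cone.
\item[B.] We prove rigidity of level sets with neither Property FSL nor finite presentation. For actions with a spectral gap, finite generation is the only hypothesis left on the groups.
\item[C.] We construct two free minimal real analytic actions of a lattice in ${\rm SL}_3(\R)$ which have quasi-isometric cones and level sets, but are not Morita equivalent.
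\end{enumerate}

Here is how the sections fit together.

In \S\S\ref{covers}, \ref{lifting} we present the cone as a quotient of a product, one factor of which is a Cayley graph, and we lift quasi-isometries to these products. A lift may mix the two factors. In \S\ref{limit} we show that, after rescaling, its manifold component becomes independent of the group variable {\it uniformly over the whole Cayley graph}. This uniformity lets us compose the limits of a quasi-isometry and its coarse inverse. The result is the classification, Theorem \ref{general}. In \S\ref{minimal} we specialize to minimal actions (Theorem \ref{morita}) and to rotations (Corollary \ref{rotations}), completing A.

For level sets there is one group isomorphism for each level, and the role of Property FSL in \cite{FNL} is to make these stabilize. In \S\ref{traces} we show by an arithmetic argument that their {\it characters} always stabilize along a subsequence. This is enough to prove B in \S\ref{levels} (Theorem \ref{levelrigidity} and Corollary \ref{expanders}). The example C is Theorem \ref{counter} of \S\ref{example}. It comes from a flow which, run for time $\log t$, carries the $t$-th level of one cone to that of another.

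Several of our tools come from earlier work. The product cover is due to Sawicki and Wu \cite{SW}. Coarse fundamental groups were applied to box spaces by Delabie and Khukhro \cite{DK}, and computed for warped cones in \cite{FNL} and by Vigolo \cite{V2}; \S\ref{lifting} is a covering space version of that method. The plan of extracting a Lipschitz equivariant map as a limit of corrected quasi-isometries is that of \cite{FNL}.

\section{Warped Cones and Their Covers}\label{covers}

Throughout, $M$ and $N$ are closed connected Riemannian manifolds of positive dimension. The groups $\Gamma$ and $\Lambda$ are finitely generated and act on $M$ and $N$ respectively. Word length is written $|\cdot|$. Until \S\ref{example}, {\it all actions are free and isometric}.

Let $S$ be the chosen generating set of $\Gamma$. If $\Gamma$ acts on a metric space $(Z,d)$, the {\bf warped metric} is the largest metric $\delta\le d$ with $\delta(z,sz)\le1$ for all $z\in Z$ and $s\in S$. For an isometric action,
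\[ \delta(z,z')=\min_{\gamma\in\Gamma}\big(|\gamma|+d(z,\gamma z')\big). \]
We obtain the {\bf warped cone} $\cO_\Gamma M$ by taking $Z=(0,\infty)\times M$ with the Riemannian metric $dt^2+t^2g_M$. We obtain the {\bf level set} $M_t$ by taking $Z=tM$, the manifold $M$ with distances multiplied by $t$. In either case $t$ is called the {\bf height}. Roe omits the bounded part $t<1$, which does not affect the quasi-isometry type. These spaces are coarsely geodesic, so coarse equivalences between them are quasi-isometries.

Let $\tM$ be the universal cover of $M$, and let $G$ be the group of all lifts to $\tM$ of elements of $\Gamma$. There is an exact sequence
\[ 1\longrightarrow\pi\longrightarrow G\longrightarrow\Gamma\longrightarrow1,\qquad \pi=\pi_1(M), \]
so $G$ is finitely generated. We write $\bar g$ for the image of $g$ in $\Gamma$. The corresponding groups for $N$ are $\pi'\subset G'$.

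\begin{defi}
The actions are {\bf Morita equivalent} if there are an isomorphism $\Phi:G\to G'$ and a $\Phi$-equivariant homeomorphism $\tM\to\tN$.
\end{defi}

\begin{note}
This agrees with Morita equivalence of the transformation groupoids. Indeed, $\Gamma\ltimes M$ is equivalent to $G\ltimes\tM$, and has fundamental group $G$ and universal cover $\tM$; see \cite[Chapter III.$\mathcal G$]{BH}. Only the definition above will be used.
\end{note}

On the cone over $\tM$ we put $u=\log t$, so that $dt^2+t^2g_M=t^2(du^2+g_M)$. This identifies the cone with the cylinder $W=\R\times\tM$, whose product distance we denote by $\rho$. Similarly $W'=\R\times\tN$. Let $d$ be the cone distance and let $z$ have height $t$. Comparing lengths of paths gives
\begin{equation}\label{compare}
\begin{aligned}
\rho(z,z')&\le 2d(z,z')/t &&\text{if } d(z,z')<t/2,\\
d(z,z')&\le t\,\rho(z,z')\,e^{\rho(z,z')} &&\text{always.}
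\end{aligned}
\end{equation}

Let $\cC$ be the Cayley graph of $\Gamma$, with a unit edge from $\gamma$ to $\gamma s$ for each $(\gamma,s)\in\Gamma\times S$. The left action of $\Gamma$ on $\cC$ is free. For either choice of $Z$, with universal cover $\widetilde Z$, put
\[ \widehat X=\cC\times\widetilde Z,\qquad X=G\backslash\widehat X . \]
Here $\widehat X$ has the sum metric, $g(c,z)=(\bar gc,gz)$, and $X$ has the quotient metric. The map $\widehat X\to X$ is a regular covering with group $G$. The image of $\{1\}\times\widetilde Z$ is a $\frac12$-dense isometric copy of $(Z,\delta)$, so we may work with $X$ in place of the warped space. For $\Lambda$ we use the notation $\cC'$, $\widehat Y$, $Y$.

The {\bf displacement} at $x\in\widehat X$, or at its image in $X$, is $\inf_{g\neq1}d(x,gx)$. The next lemma is essentially the asymptotic faithfulness of \cite{SW}.

\begin{lemm}\label{displacement}
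For cones and for level sets, the displacement tends to infinity uniformly with the height.
\end{lemm}

\begin{proof}
Fix $r>0$. We may assume that $x=(c,z)$ with $d(c,1)\le\frac12$. Then $d(x,gx)\le r$ forces $|\bar g|\le r+1$. By freeness and compactness, there is $\varepsilon>0$ such that every $g\ne1$ with $|\bar g|\le r+1$ moves every point of $\tM$ by at least $\varepsilon$. By (\ref{compare}), such a $g$ moves a point $z$ of height $t$ by at least $t\min(1,\varepsilon)/2$. This exceeds $r$ for large $t$.
\end{proof}

\section{Lifting Quasi-Isometries}\label{lifting}

Let $f:X\to Y$ be a quasi-isometry with coarse inverse $f'$. Choose $A\geq 1$ so that $f$ and $f'$ send points at distance $\le1$ to points at distance $<A$, and so that $f'f$ and $ff'$ move every point by less than $A$. A sequence of quasi-isometries is {\bf uniform} if a single $A$ serves for all of them.

In a cone, the height differs by a bounded amount from the distance to a base point. So for cones there is $L$ such that
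\begin{equation}\label{heights}
t(x)/L\le t(f(x))\le L\,t(x)
\end{equation}
whenever $t(x)$ is large, and likewise for $f'$.

\begin{defi}
A {\bf lift} of $(f,f')$ consists of an isomorphism $\Phi:G\to G'$ and maps $F:\widehat X\to\widehat Y$, $F':\widehat Y\to\widehat X$ covering $f$, $f'$, such that:
\begin{enumerate}
\item[(L1)] $F$ is $\Phi$-equivariant and $F'$ is $\Phi^{-1}$-equivariant.
\item[(L2)] Each of $F$, $F'$ sends the endpoints of a path of length $<\frac12$ to points at distance $<A$.
\item[(L3)] $F'F$ and $FF'$ move points by less than $A$.
\end{enumerate}
For cones we only require that $F$ and $F'$ be defined above some height, and that (L3) hold above some greater height.
\end{defi}

By subdivision, (L2) implies that the endpoints of a path of length $l$ in the domain have images at distance at most $A(2l+1)$.

\begin{prop}\label{lift}
{\rm (a)} Every quasi-isometry $\cO_\Gamma M\to\cO_\Lambda N$ has a lift.

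{\rm (b)} Suppose that $G$ and $G'$ are linear over $\C$. Let $f_n:M_{t_n}\to N_{s_n}$ be uniform quasi-isometries with $t_n,s_n\to\infty$. Then $f_n$ has a lift for all large $n$.
\end{prop}

\begin{proof}
In case (a), let $U$ be the part of $X$ above a large height. In case (b), let $U=X$ and $f=f_n$ with $n$ large. By Lemma \ref{displacement} and (\ref{heights}), we may assume that the displacement exceeds $3A$ on $f(U)$.

{\it Step 1: Lifting to the universal cover.}
Let $E_x\subset\widehat Y$ be the fiber over $f(x)$. If $d(x,x')\le1$, each point of $E_x$ is at distance $<A$ from exactly one point of $E_{x'}$. This defines a $G'$-equivariant bijection $\theta_{x,x'}:E_x\to E_{x'}$. When $x,x',x''$ are pairwise within distance $1$, we have $\theta_{x',x''}\theta_{x,x'}=\theta_{x,x''}$, since the values of the two sides are less than $3A$ apart.

Trivialize $\bigsqcup_{x\in U}E_x$ over the open ball of radius $\frac12$ about $x$ by the maps $\theta_{x,x'}$. The transition functions are constant, so we obtain a principal $G'$-covering of $U$. Its pullback to the universal cover $\widetilde U$ has a continuous section. This gives a homomorphism $\Psi:\pi_1(U)\to G'$ and a $\Psi$-equivariant map $\widetilde U\to\widehat Y$ which covers $f$ and satisfies (L2).

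{\it Step 2: Descent.}
The preimage of $U$ in $\widehat X$ is the product of $\cC$ with a simply connected space. Hence there is an exact sequence
\[ 1\longrightarrow\pi_1(\cC)\longrightarrow\pi_1(U)\longrightarrow G\longrightarrow1 . \]
An element $r\in\pi_1(\cC)$ acts only on the first factor of $\widetilde U$. For a fixed $c$ in that factor, $(c,z)$ and $r(c,z)$ are joined by a path whose length $l_r$ depends neither on $z$ nor on $n$. So $\Psi(r)$ moves the image of $(c,z)$ by at most $A(2l_r+1)$.

In case (a), let the height of $z$ tend to infinity. Then Lemma \ref{displacement} and (\ref{heights}) give $\Psi(r)=1$.

In case (b), Lemma \ref{displacement} gives $\Psi_n(r)=1$ for all $n\ge n(r)$. The group $\pi_1(U)$ does not depend on $n$. It is finitely generated, because $U$ is a bundle with fiber $M$ over a finite graph. Embed $G'$ in ${\rm GL}_d(\C)$. On the affine algebraic set ${\rm Hom}(\pi_1(U),{\rm GL}_d(\C))$, the equations $\Psi(r)=1$, $r\in\pi_1(\cC)$, are equivalent to finitely many of them, by Hilbert's basis theorem. (This is the equational Noetherian property of linear groups; see \cite{BMR}.) Thus $\Psi_n$ kills all of $\pi_1(\cC)$ for large $n$.

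In both cases we get a homomorphism $\Phi:G\to G'$ and a $\Phi$-equivariant map $F$ on the preimage of $U$ in $\widehat X$. In the same way, $f'$ gives $\Phi':G'\to G$ and $F'$.

{\it Step 3: Inverses.}
We work at heights so large that all the points and paths below lie in the domains of $F$ and $F'$, and have displacement greater than $A_1=A(2A+3)+1$.

As $F'F$ covers $f'f$, for each $x$ there is a unique $g_x\in G$ with $d(F'Fx,g_xx)<A$. If $x$ and $x'$ are joined by a path of length $<\frac12$, then $d(F'Fx,F'Fx')\le A(2A+1)$. Hence $d(g_xx,g_{x'}x)<A_1$, and $g_x=g_{x'}$. By connectedness $g_x$ is a constant $g$. Replace $F'$ by $g^{-1}F'$, and $\Phi'$ by the corresponding conjugate. Now $F'F$ moves points by less than $A$. For $k\in G$, the point $F'F(kx)$ is within $A$ of both $kx$ and $\Phi'\Phi(k)x$. Therefore $\Phi'\Phi={\rm id}$.

Similarly, $FF'$ is within $A$ of a single element $h\in G'$. The point $FF'Fx$ is within $A$ of $hFx$ and within $A(2A+1)$ of $Fx$, so $h=1$. As before, $\Phi\Phi'={\rm id}$.
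\end{proof}

\section{Classification of Cones I: The Rescaling Limit}\label{limit}

The next lemma turns control over each fixed group element into control over all of them at once. It is here that we make essential use of the actions being isometric.

\begin{lemm}\label{uniform}
Let a group $H$ act isometrically on metric spaces $V$ and $V'$, and act on $\cC$ through an epimorphism $H\to\Gamma$. Let $\xi_n:\cC\times V\to V'$ be equivariant maps such that
\[ d\big(\xi_n(c,z),\xi_n(c',z)\big)\le\varepsilon_n\big(1+d(c,c')\big),\qquad\varepsilon_n\to0 . \]
Suppose that $\xi_n(1,\cdot)$ converges uniformly to $\phi:V\to V'$. Then $\phi$ is equivariant and
\[ \sup_{c\in\cC,\ z\in V}d\big(\xi_n(c,z),\phi(z)\big)\longrightarrow0 . \]
\end{lemm}

\begin{proof}
For $g\in H$ we have $\xi_n(\bar g,z)=g\,\xi_n(1,g^{-1}z)$. Letting $n\to\infty$ with $g$ fixed gives $\phi(z)=g\phi(g^{-1}z)$. Consequently, for every $g$,
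\[ d\big(\xi_n(\bar g,z),\phi(z)\big)=d\big(\xi_n(1,g^{-1}z),\phi(g^{-1}z)\big). \]
The right side tends to zero uniformly in $g$ and $z$. Every point of $\cC$ is within $\frac12$ of a vertex, and the lemma follows.
\end{proof}

\begin{theo}\label{general}
For free isometric actions of finitely generated groups $\Gamma$ on $M$ and $\Lambda$ on $N$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cO_\Gamma M$ and $\cO_\Lambda N$ are coarsely equivalent.
\item[(b)] There is a bi-Lipschitz homeomorphism $\phi:\R\times\tM\to\R\times\tN$ which changes the first coordinate by a bounded amount and is equivariant for some isomorphism $G\to G'$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof that {\rm (a)} implies {\rm (b)}]
Take a lift $(\Phi,F,F')$. Let $\xi$ and $\xi'$ be the components of $F$ and $F'$ in $W'$ and $W$. We claim that there is a constant $B$ such that, for all large $u_0$ and all $z,z'$ with $u(z),u(z')\ge u_0$,
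\begin{equation}\label{estimates}
\begin{aligned}
|u(\xi(c,z))-u(z)|&\le B,\\
\rho\big(\xi(c,z),\xi(c',z')\big)&\le B\rho(z,z')+B\big(1+d(c,c')\big)e^{-u_0}.
\end{aligned}
\end{equation}
The first inequality is (\ref{heights}). For the second, consider a path of length $<\frac12$ in $\widehat X$ which starts at a large height $t$. By (L2), (\ref{heights}) and (\ref{compare}), the $\xi$-images of its endpoints are at $\rho$-distance at most $2AL/t$. A minimizing $\rho$-geodesic from $z$ to $z'$ stays in $u\ge u_0$. Cut it into pieces of cone length $\frac13$ and one shorter piece. A full piece starting at height $t$ has $\rho$-length at least $1/(6t)$. So the full pieces contribute at most $12AL\,\rho(z,z')$, and the last piece at most $2ALe^{-u_0}$. Moving from $c$ to $c'$ takes at most $2d(c,c')+1$ further steps, each contributing at most $2ALe^{-u_0}$. This proves (\ref{estimates}). The same estimates hold for $\xi'$.

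Let $\tau_n$ be translation by $n$ in the coordinate $u$. It is a $\rho$-isometry commuting with the group actions. Fix $z_0\in W$. Since $N$ is compact, we can choose $h_n\in\pi'$ so that the maps
\[ \xi_n(c,z)=h_n\tau_{-n}\,\xi(c,\tau_nz) \]
send $(1,z_0)$ into a fixed compact set. The map $\xi_n$ is equivariant for $\Phi_n=h_n\Phi(\cdot)h_n^{-1}$.

For fixed $g\in G$, the points $\Phi_n(g)\xi_n(1,z_0)=\xi_n(\bar g,gz_0)$ stay bounded, by (\ref{estimates}). The elements $\Phi_n(g)$ all lie in the coset $\Phi(g)\pi'$, and $\pi'$ acts properly on $W'$. So they take only finitely many values. As $G$ is finitely generated, we may pass to a subsequence on which $\Phi_n$ is a single isomorphism $\Phi_\infty$.

By (\ref{estimates}) and the diagonal argument of Arzel\`a--Ascoli, we may also assume that $\xi_n(1,\cdot)$ converges locally uniformly to a $B$-Lipschitz map $\phi:W\to W'$. This map changes $u$ by at most $B$. Since $\pi$ acts trivially on $\cC$, the maps $\xi_n(1,\cdot)$ and $\phi$ are exactly equivariant for $\Phi_\infty|_\pi$. The group $\pi$ acts cocompactly on each slab $V=[-a,a]\times\tM$, so the convergence is uniform on $V$. By Lemma \ref{uniform}, $\phi$ is $\Phi_\infty$-equivariant and
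\begin{equation}\label{limitone}
\xi_n(c,z)\to\phi(z)\quad\text{uniformly for $c\in\cC$ and $z$ in a slab.}
\end{equation}

Now apply the same argument to
\[ \xi'_n(c',w)=k_n\tau_{-n}\,\xi'(c',\tau_nh_n^{-1}w), \]
where $k_n\in\pi$ is chosen to keep the image of a base point bounded. These maps are equivariant for $k_n\Phi_\infty^{-1}(\cdot)k_n^{-1}$. Along a further subsequence we get a Lipschitz map $\phi':W'\to W$ with
\begin{equation}\label{limittwo}
\xi'_n(c',w)\to\phi'(w)\quad\text{uniformly for $c'\in\cC'$ and $w$ in a slab.}
\end{equation}

Fix $z\in W$, and let $c'_n$ be the $\cC'$-component of $F(1,\tau_nz)$. By (L3) and (\ref{compare}),
\[ \rho\big(\xi'_n(c'_n,\xi_n(1,z)),\,k_nz\big)\longrightarrow0 . \]
The points $c'_n$ may go to infinity, but (\ref{limittwo}) is uniform in $c'$. We conclude that $k_nz\to\phi'\phi(z)$. As $\pi$ acts freely and properly, $k_n$ is eventually a constant $k$, and $k^{-1}\phi'\phi={\rm id}$.

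In the other order, fix $w\in W'$, and let $c_n$ be the $\cC$-component of $F'(1,\tau_nh_n^{-1}w)$. Then (L3) gives $\xi_n(c_n,k^{-1}\xi'_n(1,w))\to w$. By (\ref{limitone}), $\phi\,k^{-1}\phi'={\rm id}$. Thus $\phi$ has a Lipschitz inverse.
\end{proof}

\begin{proof}[Proof that {\rm (b)} implies {\rm (a)}]
Identify $G'$ with $G$. Then $\pi$ and $\pi'$ are two normal subgroups of $G$, which need not coincide. Write $|g|_\Gamma$ and $|g|_\Lambda$ for the word lengths in the two quotients. The group $\pi'$ acts properly on $W'$, hence on $W$, hence on $\tM$. So for a compact set $Q\subset\tM$ and any $r$, the set
\begin{equation}\label{finiteset}
\big\{g\in G\;:\;\min(|g|_\Gamma,|g|_\Lambda)\le r,\ \ d(gQ,Q)\le r\big\}
\end{equation}
is finite.

Take for $Q$ a large closed ball about a point $x_0$, and put $\Omega=\R\times Q$. Let $p:W\to\cO_\Gamma M$ and $p':W'\to\cO_\Lambda N$ be the projections. Clearly $p$ maps $\Omega$ onto $\cO_\Gamma M$. Every point $(u,y)\in W'$ has a $\pi'$-translate within a uniformly bounded distance of $\phi(u,x_0)$. Since $\phi^{-1}$ is Lipschitz, this translate lies in $\phi(\Omega)$ if $Q$ is large enough. Hence $p'\phi$ maps $\Omega$ onto $\cO_\Lambda N$. It remains to show that, for $z,z'\in\Omega$, each of
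\[ \delta(pz,pz'),\qquad\delta(p'\phi z,p'\phi z') \]
is bounded in terms of the other.

Suppose that one of them is at most $r$, and let $t$ be the height of $z$. Implied constants below may depend on $r$. Recall that $\phi$ changes heights by a bounded factor. If $t=O(1)$, all four points lie in bounded parts of the cones, and we are done.

For large $t$, (\ref{compare}) provides $g\in G$ with $\min(|g|_\Gamma,|g|_\Lambda)\le r$ such that one of $\rho(z,gz')$ and $\rho(\phi z,g\phi z')$ is $O(1/t)$. As $\phi$ is equivariant and bi-Lipschitz, both are $O(1/t)$. Thus $g$ lies in a fixed set of the form (\ref{finiteset}), so both $|g|_\Gamma$ and $|g|_\Lambda$ are $O(1)$. By (\ref{compare}), the cone distances $d(z,gz')$ and $d(\phi z,g\phi z')$ are $O(1)$ as well. This bounds both warped distances.
\end{proof}

\section{Classification of Cones II: Minimal Actions and Rotations}\label{minimal}

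An action is {\bf minimal} if all its orbits are dense. We recall a standard consequence of homogeneity.

\begin{lemm}\label{smooth}
Let $V$ and $V'$ be complete connected Riemannian manifolds. Suppose that a homeomorphism $\psi:V\to V'$ conjugates a minimal group of isometries of $V$ onto a group of isometries of $V'$. Then $\psi$ is a bi-Lipschitz diffeomorphism.
\end{lemm}

\begin{proof}
Conjugation by $\psi$ is a homeomorphism for the compact-open topologies. So it identifies the closures of the two groups in ${\rm Isom}(V)$ and ${\rm Isom}(V')$. These closures are Lie groups whose orbits are closed and dense, so they act transitively. A continuous isomorphism of Lie groups is smooth. Therefore $\psi$, the induced map of coset spaces, is a diffeomorphism. By equivariance, the norms of $d\psi$ and $d\psi^{-1}$ are constant.
\end{proof}

\begin{theo}\label{morita}
Let finitely generated groups $\Gamma$ and $\Lambda$ act freely and isometrically on $M$ and $N$, and suppose that the action of $\Gamma$ is minimal. Then $\cO_\Gamma M$ and $\cO_\Lambda N$ are coarsely equivalent if and only if the actions are Morita equivalent. In that case the action of $\Lambda$ is minimal too, and the conjugacy $\tM\to\tN$ is a diffeomorphism.
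\end{theo}

\begin{proof}
The group $G$ acts minimally on $\tM$. Let $\phi$ be as in Theorem \ref{general}(b); its existence implies $\dim M=\dim N$. The function $x\mapsto u(\phi(0,x))$ is continuous and $G$-invariant, so it equals a constant $a$. Thus $\phi$ embeds $\{0\}\times\tM$ as a closed subset of $\{a\}\times\tN$. The image is open by invariance of domain, so it is everything. This is a Morita equivalence.

Conversely, an equivariant homeomorphism $\psi:\tM\to\tN$ preserves minimality. It is a bi-Lipschitz diffeomorphism by Lemma \ref{smooth}, so ${\rm id}\times\psi$ satisfies Theorem \ref{general}(b).
\end{proof}

A real $n\times k$ matrix $\Theta$ defines an action of $\Z^k$ on $\R^n/\Z^n$ by translations. Denote its warped cone by $\cO_\Theta$.

\begin{coro}\label{rotations}
Suppose that $\Theta$ and $\Theta'$ define free minimal actions. Then $\cO_\Theta$ and $\cO_{\Theta'}$ are coarsely equivalent if and only if the two matrices have the same size $n\times k$ and
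\[ (I\ \ \Theta')\in{\rm GL}_n(\R)\cdot(I\ \ \Theta)\cdot{\rm GL}_{n+k}(\Z). \]
In particular, for irrational $\alpha$ and $\beta$ the following are equivalent.
\begin{enumerate}
\item $\cO_\alpha$ and $\cO_\beta$ are coarsely equivalent.
\item $\beta=(a\alpha+b)/(c\alpha+d)$ for some integers with $ad-bc=\pm1$.
\item The $C^*$-algebras $A_\alpha$ and $A_\beta$ are Morita equivalent.
\end{enumerate}
\end{coro}

\begin{proof}
Here $G=\Z^n+\Theta\Z^k$ is a dense subgroup of $\R^n$, freely generated by the columns of $(I\ \ \Theta)$. Normalize a conjugacy $\psi$ by $\psi(0)=0$. It is then continuous, and additive on $G$, hence linear. So a Morita equivalence amounts to a linear isomorphism carrying $G$ onto $G'$, which is the displayed condition. The equivalence of (2) and (3) is Rieffel's theorem \cite{Rie}.
\end{proof}

\begin{note}
For a rotation of the unit circle, the space $X$ of \S\ref{covers} is quasi-isometric to the quotient of $\C\times\R$ by the screw motion $(z,s)\mapsto(e^{2\pi i\alpha}z,s+1)$. So for irrational angles, these complete flat $3$-manifolds are also classified up to quasi-isometry by condition (2).
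\end{note}

\begin{note}
There is no conflict with the examples of Kielak and Sawicki. For level sets of rotations, Proposition \ref{lift}(b) gives isomorphisms $\Phi_n\in{\rm GL}_2(\Z)$, and these may leave every finite set. The connectedness of the end of the cone forces a single $\Phi$ to serve at all heights.
\end{note}

\section{Stable Length and Traces}\label{traces}

The {\bf stable length} of a group element is $\ell(\lambda)=\lim_k|\lambda^k|/k$. The following lemma is an elementary finiteness statement in the manner of Kronecker and Northcott. For related results on translation lengths in linear groups, see \cite{Do}.

\begin{lemm}\label{northcott}
Let $\Lambda\subset{\rm GL}_d(\C)$ be finitely generated, and let $D$ be a positive integer. The elements $\lambda\in\Lambda$ with $\ell(\lambda)<D$ have only finitely many eigenvalues in all, and hence only finitely many traces.
\end{lemm}

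\begin{proof}
The matrix entries lie in a finite extension of a purely transcendental subfield $\Q(y)=\Q(y_1,\dots,y_r)$ of $\C$. Restriction of scalars gives a representation $\sigma:\Lambda\to{\rm GL}_m(\Q(y))$ such that each eigenvalue of $\lambda$ is an eigenvalue of $\sigma(\lambda)$. Choose $0\ne h\in\Z[y]$ so that $h\sigma(s)$ has entries in $\Z[y]$ whenever $|s|\le1$. Let $\Sigma$ be the finite set of these matrices $h\sigma(s)$. It includes $hI$.

Suppose that $\ell(\lambda)<D$, and put $T=h^D\sigma(\lambda)$. For all large $k$ we have $|\lambda^k|\le Dk$, so $T^k$ is a product of $Dk$ elements of $\Sigma$. In particular, the eigenvalues of $T$ are integral over $\Z[y]$. This ring is integrally closed, so the coefficients of the characteristic polynomial of $T$ lie in $\Z[y]$.

Now specialize $y$ to $\eta\in\C^r$ with $h(\eta)\ne0$. The same factorization shows that the spectral radius of $T(\eta)$ is at most $\max_{P\in\Sigma}\|P(\eta)\|^D$. Hence each coefficient is bounded at $\eta$ by $C(1+|\eta|)^C$, with $C$ independent of $\lambda$. By continuity, this holds on all of $\C^r$. By Cauchy's estimates, only finitely many integer polynomials satisfy such a bound. So there are finitely many possible characteristic polynomials for $T$, and therefore for $\sigma(\lambda)$.
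\end{proof}

We pass from traces to conjugacy by the tangent space argument of Richardson \cite{Ric}.

\begin{lemm}\label{conjugate}
Let $K$ be a compact Lie group containing the finitely generated group $\Lambda$. Let $\varphi_n:\Gamma\to\Lambda$ be homomorphisms with $\sup_n\ell(\varphi_n(\gamma))<\infty$ for each $\gamma\in\Gamma$. Along a subsequence, there are $k_n\to1$ in $K$ such that $k_n\varphi_n(\cdot)k_n^{-1}$ is independent of $n$.
\end{lemm}

\begin{proof}
Embed $K$ in ${\rm U}(d)$. We may assume that $\varphi_n$ converges pointwise to a homomorphism $\varphi:\Gamma\to K$. By Lemma \ref{northcott}, for each $\gamma$ the equation
\[ {\rm tr}\,\varphi_n(\gamma)={\rm tr}\,\varphi(\gamma) \]
holds for all large $n$. On ${\rm Hom}(\Gamma,{\rm GL}_d(\C))$, finitely many of these equations imply the rest. So for large $n$, the unitary representations $\varphi_n$ and $\varphi$ have the same character. Thus $\varphi_n=v_n\varphi v_n^{-1}$ with $v_n\in{\rm U}(d)$. Along a subsequence, $v_n$ converges to some $v$, which centralizes $\varphi(\Gamma)$. Replacing $v_n$ by $v_nv^{-1}$, we may assume that $v_n\to1$.

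Let $\mathfrak m$ be the orthogonal complement of $\mathfrak k={\rm Lie}(K)$ in $\mathfrak u(d)$. It is ${\rm Ad}(K)$-invariant. Write $\mathfrak m=\mathfrak m_1\oplus\mathfrak z$, where $\mathfrak z$ consists of the vectors of $\mathfrak m$ fixed by ${\rm Ad}\,\varphi(\Gamma)$. By the inverse function theorem,
\[ v_n=k_n^{-1}\exp(Y_n)\exp(Z_n), \]
where $k_n\to1$ in $K$, $Y_n\to0$ in $\mathfrak m_1$, and $Z_n\in\mathfrak z$. Then $k_n\varphi_nk_n^{-1}=\exp(Y_n)\varphi\exp(-Y_n)$ takes values in $K$. Hence
\[ \exp(Y_n)\exp\big(-{\rm Ad}\,\varphi(\gamma)Y_n\big)\in K\qquad(\gamma\in\Gamma). \]

Suppose that $Y_n\ne0$ infinitely often, and let $Y\in\mathfrak m_1$ be a limit point of $Y_n/\|Y_n\|$. Taking logarithms and dividing by $\|Y_n\|$, we find that $Y-{\rm Ad}\,\varphi(\gamma)Y$ lies in $\mathfrak k\cap\mathfrak m=0$ for every $\gamma$. So the unit vector $Y$ lies in $\mathfrak z\cap\mathfrak m_1=0$, which is absurd. Hence $Y_n=0$ for large $n$.
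\end{proof}

\section{Level Sets and Expanders}\label{levels}

In this section both actions are minimal. Let $K$ be the closure of $\Gamma$ in ${\rm Isom}(M)$. It is a compact Lie group acting transitively on $M$.

By Selberg's lemma, $\Gamma$ is virtually torsion-free. It therefore has a largest finite normal subgroup $\Gamma_{\rm fin}$. The {\bf reduced action} is that of $\Gamma/\Gamma_{\rm fin}$ on $M/\Gamma_{\rm fin}$. It is again free, minimal and isometric. The formula for $\delta$ shows that the projections $M_t\to(M/\Gamma_{\rm fin})_t$ are uniform quasi-isometries.

We say that $\Gamma$ has {\bf no abelian factor} if no subgroup of finite index has $\Z$ as a direct factor. This is implied by the hypothesis of \cite{FNL}. We write ${\rm FC}(H)$ for the subgroup of elements of $H$ with finite conjugacy class.

\begin{lemm}\label{structure}
{\rm (a)} $G$ is linear over $\C$, and $\pi\subset{\rm FC}(G)$.

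{\rm (b)} If $\Gamma$ has no abelian factor, then ${\rm FC}(\Gamma/\Gamma_{\rm fin})$ is trivial.
\end{lemm}

\begin{proof}
(a) The Lie group $\widetilde K\supset G$ of all lifts of elements of $K$ acts transitively on $\tM$, with compact stabilizers. So its identity component $\widetilde K^0$ is transitive and has finite index. This component covers a compact group, so it is the product of a vector group and a compact Lie group. It is therefore linear, and so is $\widetilde K$, by inducing a faithful representation.

The connected group $\widetilde K^0$ centralizes the discrete normal subgroup $\pi$. Hence each $g\in\pi$ moves all points of $\tM$ by the same distance. The $G$-conjugates of $g$ are elements of $\pi$ which move a base point by that distance, and these are finite in number.

(b) Embed $\Gamma$ in ${\rm U}(d)$. Suppose that $\gamma\in{\rm FC}(\Gamma)$ has infinite order, and let $\Gamma_0$ be its centralizer. Some eigenvalue of $\gamma$ is not a root of unity. The determinant on its eigenspace maps $\Gamma_0$ onto a finitely generated abelian group in which $\gamma$ has infinite order. So there is a homomorphism $\chi:\Gamma_0\to\Z$ with $\chi(\gamma)\ne0$. Then $\ker\chi\times\langle\gamma\rangle$ has finite index in $\Gamma$, contrary to hypothesis.

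Thus ${\rm FC}(\Gamma)$ is a torsion group. It is then finite, and equals $\Gamma_{\rm fin}$. A finite conjugacy class of $\Gamma/\Gamma_{\rm fin}$ has finite preimage in $\Gamma$, so it is trivial.
\end{proof}

\begin{theo}\label{levelrigidity}
Let finitely generated groups $\Gamma$ and $\Lambda$ act freely, minimally and isometrically on $M$ and $N$. Assume either that
\begin{enumerate}
\item[(i)] neither group has an abelian factor, or that
\item[(ii)] $\pi_1(M)$ and $\pi_1(N)$ are finite.
\end{enumerate}
Let $t_n,s_n\to\infty$. Then $M_{t_n}$ and $N_{s_n}$ are uniformly quasi-isometric if and only if the reduced actions are smoothly conjugate, via an isomorphism of the groups, and $t_n/s_n$ is bounded away from $0$ and $\infty$.
\end{theo}

\begin{proof}
Sufficiency is clear from the formula for $\delta$. For necessity, replace both actions by their reductions. In case (i), Lemma \ref{structure} then gives $\pi={\rm FC}(G)$ and $\pi'={\rm FC}(G')$. In case (ii), $\pi$ and $\pi'$ are the largest finite normal subgroups of $G$ and $G'$. Either way, every isomorphism $G\to G'$ carries $\pi$ onto $\pi'$.

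By Lemma \ref{structure}(a) and Proposition \ref{lift}(b), lifts exist for large $n$. Dividing by $\pi$ and $\pi'$, we obtain isomorphisms $\varphi_n:\Gamma\to\Lambda$ and equivariant maps
\[ F_n:\cC\times t_nM\to\cC'\times s_nN,\qquad F'_n:\cC'\times s_nN\to\cC\times t_nM \]
satisfying (L2) and (L3) with a constant $A$ independent of $n$.

For fixed $n$ the second factors are bounded. So $d(x,\gamma^kx)/k\to\ell(\gamma)$ for $x\in\cC\times t_nM$, and similarly for $\Lambda$. By (L2),
\[ \ell(\varphi_n(\gamma))\le2A\,\ell(\gamma),\qquad\ell(\varphi_n^{-1}(\lambda))\le2A\,\ell(\lambda). \]
By Lemma \ref{conjugate}, every subsequence has a further subsequence along which $k_n\varphi_nk_n^{-1}=\varphi$ is constant, where $k_n\to1$ in ${\rm Isom}(N)$. Let $\eta_n$ be the $N$-component of $F_n$, and put $\xi_n=k_n\eta_n$. Then $\xi_n$ is $\varphi$-equivariant, and
\[ d_N\big(\xi_n(c,x),\xi_n(c',x')\big)\le2A\frac{t_n}{s_n}\,d_M(x,x')+\frac A{s_n}\big(2d(c,c')+1\big). \]
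Whenever $t_n/s_n$ is bounded, we may therefore assume that $\xi_n(1,\cdot)$ converges uniformly to a Lipschitz map $\phi:M\to N$. By Lemma \ref{uniform}, $\phi$ is $\varphi$-equivariant.

If $t_n/s_n\to0$ along a subsequence, the resulting $\phi$ is constant. Its value is fixed by $\varphi(\Gamma)=k_n\Lambda k_n^{-1}$. This is impossible, since $\Lambda$ is infinite and acts freely. By symmetry, $t_n/s_n$ is bounded away from $0$ and $\infty$.

Since $k_n\to1$, Lemma \ref{uniform} now gives, along a subsequence,
\[ \eta_n(c,x)\to\phi(x)\quad\text{uniformly on }\cC\times M . \]
Apply the same argument to $F'_n$ and $\varphi_n^{-1}$. Along a further subsequence, the $M$-component of $F'_n$ converges uniformly on $\cC'\times N$ to a Lipschitz map $\phi':N\to M$. Passing to the limit in (L3) gives $\phi'\phi={\rm id}$ and $\phi\phi'={\rm id}$.

For any $n$ in this subsequence, $k_n^{-1}\phi$ is a $\varphi_n$-equivariant homeomorphism $M\to N$. It is a diffeomorphism by Lemma \ref{smooth}.
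\end{proof}

An action has a {\bf spectral gap} if the representation on the mean zero functions in $L^2(M)$ has no almost invariant vectors. By a theorem of Vigolo \cite{V1}, this is exactly the condition under which the level sets are uniformly quasi-isometric to expander graphs.

\begin{coro}\label{expanders}
The conclusion of Theorem \ref{levelrigidity} holds for any two free isometric actions of finitely generated groups which have a spectral gap.
\end{coro}

\begin{proof}
Such an action is ergodic. The distance to an orbit closure is an invariant continuous function, hence constant, so the action is minimal.

Suppose that $\pi_1(M)$ is infinite. Then the compact semisimple group $K_1=[K^0,K^0]$ is not transitive on $M$, and $K_1\backslash M$ is a torus of positive dimension. The group $\Gamma$ acts on this torus through the virtually abelian group $K/K_1$. A measure preserving action of an amenable group on a nonatomic probability space has no spectral gap, so we have a contradiction. Hence (ii) holds.
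\end{proof}

\section{A Non-Isometric Counterexample}\label{example}

Regard $S^2$ as the space of rays in $\R^3$, and let $H={\rm SL}_3(\R)\times{\rm SU}(3)$. Let $M^+$ and $M^-$ be the manifold $S^2\times{\rm SU}(3)$ with the respective $H$-actions
\[ (g,k)\cdot(v,l)=(gv,kl),\qquad(g,k)\cdot(v,l)=(g^{-T}v,kl), \]
where $g^{-T}$ is the inverse transpose. The stabilizer of $(e_1,1)$ in $M^+$ is the connected group
\[ P^+=\{g\in{\rm SL}_3(\R):ge_1\in\R_{>0}\,e_1\}. \]
Its stabilizer in $M^-$ is the transposed group $P^-$.

\begin{prop}\label{flip}
Let $\Gamma\subset H$ be a torsion-free cocompact lattice. Then $\cO_\Gamma M^+$ and $\cO_\Gamma M^-$ are quasi-isometric. The level sets $M^+_t$ and $M^-_t$ are uniformly quasi-isometric for $t\ge1$.
\end{prop}

\begin{proof}
Let $J={\rm diag}(\frac23,-\frac13,-\frac13)$. Write a vector of ${\rm Lie}(H)$ as
\[ Y=Y_-+Y_0+Y_++Y_c, \]
where $Y_c\in\mathfrak{su}(3)$ and $Y_-,Y_0,Y_+\in\mathfrak{sl}_3(\R)$ have eigenvalues $-1,0,1$ under ${\rm ad}\,J$. Then ${\rm Lie}(P^\pm)$ is defined by $Y_\mp=Y_c=0$. Fix Euclidean norms on the four summands, and define left invariant metrics on $H$ by
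\[ g_t^\pm(Y,Y)=|Y_0|^2+|Y_\pm|^2+t^2|Y_\mp|^2+t^2|Y_c|^2 . \]
Let $V^\pm$ be $[1,\infty)\times\Gamma\backslash H$ with the metric $dt^2+g_t^\pm$. This is the foliated warped cone \cite[\S1]{Roe} of the foliation by $P^\pm$-orbits.

Consider the diffeomorphism
\[ V^-\longrightarrow V^+,\qquad(t,\Gamma h)\longmapsto\big(t,\,\Gamma h\exp(-J\log t)\big). \]
In left invariant frames, its differential is
\[ (\dot t,Y)\longmapsto\big(\dot t,\ t^{-1}Y_-+Y_0+tY_++Y_c-(\dot t/t)J\big). \]
So it is an isometry on each level. It is bi-Lipschitz on the whole space, because the term $(\dot t/t)J$ has length at most $|J||\dot t|$.

It remains to compare $V^\pm$ with $\cO_\Gamma M^\pm$, as Roe does for suspensions. Fix a sign and omit it. Let $q:H\to M=H/P$ be the projection. Choose a compact set $\Omega\subset H$ with $\Gamma\Omega=H$ and $q(\Omega)=M$. For $h,h'\in\Omega$ and $t,t'\ge1$, put
\begin{align*}
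d_1&=d_V\big((t,\Gamma h),(t',\Gamma h')\big),\\
d_2&=\delta\big((t,q(h)),(t',q(h'))\big),\\
d_3&=|t-t'|+\min_\gamma\big(|\gamma|+t\,d_M(\gamma q(h),q(h'))\big).
\end{align*}
It suffices to show that a bound on any one of these gives a bound on the others. The same argument with $t=t'$ treats the levels uniformly.

Clearly $d_2\le d_3$. If $d_2$ is bounded, the two points are joined by boundedly many shortcuts and by cone paths of bounded total length. The generators are Lipschitz on the cone, so we may move all the shortcuts to the beginning at bounded cost. By (\ref{compare}), $d_3$ is bounded.

Suppose that $d_1$ is bounded. Lift a path of bounded length to a path in $[1,\infty)\times H$ from $(t',h')$ to some $(t,\gamma h)$. Heights along it are comparable to $t$. Since $g_s\ge g_1$ for $s\geq 1$, its $H$-component stays in a fixed compact set, so $|\gamma|$ is bounded. On that compact set $s\,|dq(Y)|\le C\,g_s(Y,Y)^{1/2}$, because $dq$ kills ${\rm Lie}(P)$. Hence $d_3$ is bounded.

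Finally, suppose that $d_3$ is bounded, with the minimum attained at $\gamma$. The compact group ${\rm SO}(3)\times{\rm SU}(3)$ is transitive on $M$. It therefore contains a path $\kappa_\sigma$, $0\le\sigma\le1$, of length $O(1/t)$, with $\kappa_0=1$ and $\kappa_1\gamma q(h)=q(h')$. The path $\kappa_\sigma\gamma h$ has $g_1$-length $O(1/t)$, hence $g_t$-length $O(1)$. Moreover $h'=\kappa_1\gamma hp$, with $p$ in a fixed compact subset of the connected group $P$. Lengths along $P$ do not depend on $t$, so $\kappa_1\gamma h$ is at bounded $g_t$-distance from $h'$. Hence $d_1$ is bounded.
\end{proof}

We next choose a lattice which has no symmetry exchanging $P^+$ and $P^-$. The construction is a standard one; see \cite{WM}.

Let $E_0=\Q(\sqrt2)$ and $E=\Q(\sqrt[4]2)\subset\R$. Choose a prime of $E_0$ which splits in $E$. Let $D$ be the central division algebra over $E$ with local invariants $\frac13$ and $-\frac13$ at the two primes above it, and $0$ elsewhere. It has degree $3$, and it is not isomorphic over $E$ to its opposite.

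The corestriction of $D$ to $E_0$ is trivial. By the theorem of Albert, Riehm and Scharlau \cite[Theorem 3.1]{KMRT}, $D$ therefore has an involution $*$ inducing the nontrivial automorphism of $E/E_0$. At the real place $\sqrt2\mapsto-\sqrt2$ of $E_0$, the algebra becomes ${\rm M}_3(\C)$. The symmetric elements of $D$ are dense among those of this completion. So, after composing $*$ with conjugation by one of them, we may assume that $*$ is positive definite there.

The $E_0$-group ${\rm SU}(D,*)$ then has real points ${\rm SL}_3(\R)$ and ${\rm SU}(3)$ at the two real places. By the theorem of Borel and Harish-Chandra, a torsion-free arithmetic subgroup $\Gamma$ is a cocompact lattice in $H$. It injects into both factors. We identify it with its first projection, a cocompact lattice in ${\rm SL}_3(\R)$, so that
\[ \Gamma\subset D\subset D\otimes_E\R={\rm M}_3(\R). \]
By the Borel density theorem, $\Gamma$ spans $D$ over $E$, and its image in ${\rm SU}(3)$ is dense.

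\begin{theo}\label{counter}
The real analytic actions of this group $\Gamma$ on $M^+$ and $M^-$ are free and minimal. Their warped cones are quasi-isometric, and their level sets are uniformly quasi-isometric. They are not Morita equivalent.
\end{theo}

\begin{proof}
The actions are free because they are free on ${\rm SU}(3)$. The quasi-isometries are given by Proposition \ref{flip}.

We prove minimality for $M^+$; the case of $M^-$ is identical. A lattice in ${\rm SL}_3(\R)$ acts minimally on the projective plane \cite[Lemma 8.5]{Mo}. So a minimal subset of $S^2$ and its antipodal image cover $S^2$. By connectedness they meet, and hence coincide. Thus $\Gamma$ is minimal on $S^2$. Two rays which are not antipodal can be brought arbitrarily close together by ${\rm SL}_3(\R)$, and so, by cocompactness, by $\Gamma$.

Let $\Sigma\subset M^+$ be a minimal set. It projects onto both factors. Its right translates by ${\rm SU}(3)$ are minimal sets which cover $M^+$. If $(v,l)\in\Sigma$ and $v'\ne-v$, then $\Gamma$ brings $(v,l)$ and $(v',l)$ arbitrarily close together. So the minimal set containing $(v',l)$ is $\Sigma$. Since $\Sigma$ is closed, it follows that $\Sigma=M^+$.

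The manifolds are simply connected. A Morita equivalence is therefore a homeomorphism $\psi:M^+\to M^-$ which is equivariant for an automorphism $\Phi$ of $\Gamma$. By Mostow rigidity \cite{Mo}, $\Phi$ extends to an automorphism of ${\rm SL}_3(\R)$. So for some $b\in{\rm SL}_3(\R)$, either $\Phi(\gamma)=b\gamma^{-T}b^{-1}$ for all $\gamma$, or $\Phi(\gamma)=b\gamma b^{-1}$ for all $\gamma$.

In the first case, $x\mapsto bx^Tb^{-1}$ is an $\R$-linear anti-automorphism of ${\rm M}_3(\R)$ which preserves $\Gamma$. It then preserves the $E$-span $D$ of $\Gamma$. This makes $D$ isomorphic over $E$ to its opposite, a contradiction.

In the second case, let $\psi_1$ be the $S^2$-component of $\psi$ followed by $b^T$. Then $\psi_1(\gamma m)=\gamma^{-T}\psi_1(m)$. The continuous map
\[ \chi:H\to S^2,\qquad\chi(g,k)=g^T\psi_1(ge_1,k), \]
is left $\Gamma$-invariant, and satisfies $\chi(hp)=p^T\chi(h)$ for $p\in P^+$. It pushes the $H$-invariant probability measure of $\Gamma\backslash H$ to a measure $\mu$ on $S^2$ which is invariant under the linear action of $P^-$.

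The group $P^-$ contains a copy of ${\rm SL}_2(\R)$ acting on the last two coordinates. The set $S^2\setminus\{\pm e_1\}$ maps equivariantly to the circle of rays in $\R^2$, which carries no nonzero finite ${\rm SL}_2(\R)$-invariant measure. So $\mu$ is supported on $\{\pm e_1\}$. But $P^-$ contains an element sending $e_1$ to $e_1+e_2$, which contradicts the invariance of $\mu$.
\end{proof}

\begin{note}
The lattice $\Gamma$ is finitely presented and has no abelian factor. Its outer automorphism group is finite, so it has Property FSL. Thus the two actions satisfy every hypothesis of the rigidity theorems of \cite{FNL} except that of being isometric.
\end{note}

\begin{thebibliography}{KMRT}

\bibitem[BMR]{BMR} G. Baumslag, A. Myasnikov and V. Remeslennikov, {\it Algebraic geometry over groups I}, J. Algebra {\bf 219} (1999).

\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer, 1999.

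\bibitem[DK]{DK} T. Delabie and A. Khukhro, {\it Coarse fundamental groups and box spaces}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 150} (2020).

\bibitem[Do]{Do} S. Douba, {\it Proper CAT(0) actions of unipotent-free linear groups}, arXiv preprint.

\bibitem[FNL]{FNL} D. Fisher, T. Nguyen and W. van Limbeek, {\it Rigidity of warped cones and coarse geometry of expanders}, Adv. Math. {\bf 346} (2019), 665--718; arXiv:1710.03085.

\bibitem[Kim]{Kim} H. J. Kim, {\it Coarse equivalences between warped cones}, Geom. Dedicata {\bf 120} (2006).

\bibitem[KSV]{KSV} C. Kitsios, T. Schick and F. Vigolo, {\it Coarse Baum--Connes and warped cones: failure of surjectivity in odd degree}, arXiv:2504.21811.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, {\it The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[dLV]{dLV} T. de Laat and F. Vigolo, {\it Superexpanders from group actions on compact manifolds}, Geom. Dedicata {\bf 200} (2019); arXiv:1707.01399.

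\bibitem[Mo]{Mo} G. D. Mostow, {\it Strong Rigidity of Locally Symmetric Spaces}, Ann. of Math. Studies {\bf 78}, Princeton Univ. Press, 1973.

\bibitem[Ric]{Ric} R. W. Richardson, {\it Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. {\bf 86} (1967), 1--15.

\bibitem[Rie]{Rie} M. Rieffel, {\it $C^*$-algebras associated with irrational rotations}, Pacific J. Math. {\bf 93} (1981), 415--429.

\bibitem[Roe]{Roe} J. Roe, {\it Warped cones and property A}, Geom. Topol. {\bf 9} (2005), 163--178.

\bibitem[Sa]{Sa} D. Sawicki, {\it Warped cones, (non-)rigidity, and piecewise properties}, with an appendix by D. Kielak and D. Sawicki, Proc. London Math. Soc. {\bf 118} (2019); arXiv:1707.02960.

\bibitem[SW]{SW} D. Sawicki and J. Wu, {\it Straightening warped cones}, J. Topol. Anal. {\bf 13} (2021); arXiv:1705.06725.

\bibitem[V1]{V1} F. Vigolo, {\it Measure expanding actions, expanders and warped cones}, Trans. Amer. Math. Soc. {\bf 371} (2019); arXiv:1610.05837.

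\bibitem[V2]{V2} F. Vigolo, {\it Discrete fundamental groups of warped cones and expanders}, Math. Ann. {\bf 373} (2019); arXiv:1710.04955.

\bibitem[WM]{WM} D. Witte Morris, {\it Introduction to Arithmetic Groups}, Deductive Press, 2015.

\end{thebibliography}

\end{document}
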